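\documentclass[a4paper,12pt]{article}

\usepackage[margin=2cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\ilog}{\operatorname{log^{\star}}}

\title{Separation dimension of bounded degree graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{separation dimension} of a graph is the least number of vertex orderings needed so that, for any two disjoint edges, some ordering puts one edge entirely before the other. Alon, Basavaraju, Chandran, Mathew and Rajendraprasad bounded it by $2^{9\ilog d}d$ for graphs of maximum degree $d$, and Scott and Wood improved this to $20d$. Both proofs recurse on the degree by means of the Local Lemma. We give a direct, self-contained proof of a linear bound that uses a greedy colouring, a greedy decomposition into star forests and one union bound. With a known decomposition theorem in place of the greedy one, the same construction gives $d+O(\log^2 d)$, which is asymptotically within a factor of $2$ of the lower bound.
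\end{abstract}

\section{Introduction}

We regard a permutation of an $n$-set $U$ as a bijection $\sigma:U\to[n]$ that assigns positions to the elements. For $A,B\subseteq U$, write $A\preceq_\sigma B$ if $\sigma(a)\le\sigma(b)$ for all $a\in A$ and $b\in B$. Disjoint sets $A$ and $B$ are \emph{separated} by $\sigma$ if $A\preceq_\sigma B$ or $B\preceq_\sigma A$. Graphs are finite and simple, logarithms are to base $2$, and $\ilog d$ is the number of logarithms needed to bring $d$ down to at most $1$.

The search for small families of permutations that realise prescribed patterns goes back to Dushnik \cite{Dushnik} and Spencer \cite{Spencer}. In the version considered here, the patterns come from a graph.

\begin{definition}
A family of permutations of $V(G)$ is \emph{pairwise suitable} for $G$ if each pair of disjoint edges of $G$ is separated by some member of the family. The \emph{separation dimension} $\pi(G)$ is the least size of such a family.
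\end{definition}

Reading positions as coordinates, we are asking for points in as few dimensions as possible so that disjoint edges lie on opposite sides of an axis-parallel hyperplane. Basavaraju, Chandran, Golumbic, Mathew and Rajendraprasad \cite{BCGMR} showed that $\pi(G)$ is the boxicity of the line graph of $G$, and that $\pi(K_n)=\Theta(\log n)$.

Let $f(d)$ be the largest separation dimension of a graph with maximum degree at most $d$. A result of Chandran, Mathew and Sivadasan \cite{CMS} gives $f(d)=O(d\log\log d)$. Alon, Basavaraju, Chandran, Mathew and Rajendraprasad \cite{ABCMR} proved that
\[
\ceil{d/2}\le f(d)\le 2^{9\ilog d}d,
\]
and conjectured that $f(d)$ is linear. Scott and Wood \cite{SW} confirmed this by showing $f(d)<20d$. Both of these upper bounds are proved by induction on $d$. The Local Lemma and a Chernoff bound partition the vertices so that any two parts span a graph of much smaller degree, a merging lemma combines the resulting families of permutations, and \cite{CMS} supplies the base case. Scott and Wood also need a stronger notion of separation to carry the induction.

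In this note we show, without any of these ingredients, that
\[
f(d)\le 18d+16\log(d^2+1)\le 50d .
\]
This implies the upper bound of \cite{ABCMR} for every $d$. It is weaker than $20d$ for small $d$ and stronger for large $d$. Feeding a theorem of Guiduli \cite{Guiduli} into the same construction gives $f(d)\le d+O(\log^2 d)$. For completeness, the last section gives a shortened form of the lower bound argument of \cite{ABCMR}.

Several of our devices are borrowed. Distance-two colourings give the bound $O(d^2)$ in \cite{ABCMR}. Ordering the parts of a partition by random permutations, and listing each part both forwards and backwards, appears in \cite{BCGMR,SW}, and in work on poset dimension such as \cite{GMNS}. Keeping each star of a star forest together is the method of \cite{BCMR} for degenerate graphs. The step that we believe to be new is to record, as part of the colour of a vertex, the set of star forests in which it is a centre. This creates exponentially many colours, but only the logarithm of their number matters. In return, each forest needs just two permutations.

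\section{Upper bound}

The bound (Theorem~\ref{thm:upper}) rests on two lemmata. The first is a standard union bound; compare \cite{Spencer,BCGMR,SW}. The second contains the construction.

\begin{lemma}\label{lem:random}
For every integer $k\ge2$ there is a family $\mathcal T$ of at most $16\log k$ permutations of $[k]$ such that, for every ordered pair $(A,B)$ of distinct $2$-subsets of $[k]$, some $\tau\in\mathcal T$ has $A\preceq_\tau B$.
\end{lemma}

\begin{proof}
A uniformly random $\tau$ has $A\preceq_\tau B$ with probability $1/6$, whether $A$ and $B$ are disjoint or share an element. Choose $\lfloor16\log k\rfloor$ permutations independently. There are fewer than $k^4/4$ pairs $(A,B)$, and $(5/6)^4<1/2$. So the probability that some pair fails is at most
\[
\frac{k^4}{4}\left(\frac56\right)^{16\log k-1}<\frac14\cdot\frac65<1. \qedhere
\]
\end{proof}

A \emph{star forest} is a graph whose components are stars, each with a designated centre. An isolated vertex counts as a star and is its own centre. Suppose that the edges of $G$ are partitioned into spanning star forests $F_1,\dots,F_m$. Let $p_i(w)$ be the centre of the star of $F_i$ containing $w$, so that $p_i(w)$ is either $w$ or a neighbour of $w$. The \emph{pattern} of $w$ is the set $P(w)=\{i\in[m]:p_i(w)=w\}$.

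\begin{lemma}\label{lem:stars}
Let $G$ have maximum degree at most $d$, where $d\ge1$. If its edges are partitioned into $m$ spanning star forests and at most $s$ different patterns occur, then
\[
\pi(G)\le 2m+16\log\bigl(s(d^2+1)\bigr).
\]
\end{lemma}

\begin{proof}
Let $V(G)=[n]$. Each vertex has at most $d^2$ others within distance two. Hence we can greedily find $c:V(G)\to[d^2+1]$ such that vertices at distance one or two get different colours. Call $(c(w),P(w))$ the \emph{type} of $w$. Number the types by elements of $[k]$, where $k=s(d^2+1)$, and let $t(w)$ be the number of the type of $w$. Take $\mathcal T$ from Lemma~\ref{lem:random}.

Define permutations of $V(G)$ by sorting the vertices $w$ lexicographically according to the following keys, with ties broken arbitrarily:
\[
\begin{array}{lll}
\sigma_\tau: & \bigl(\tau(t(w)),\ w\bigr) & \text{for each }\tau\in\mathcal T,\\[4pt]
\sigma_i^{+},\ \sigma_i^{-}: & \bigl(c(p_i(w)),\ \pm p_i(w)\bigr) & \text{for each }i\in[m].
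\end{array}
\]
We show that these $2m+|\mathcal T|$ permutations are pairwise suitable. Let $e$ and $e'$ be disjoint edges, and put $A=t(e)$ and $B=t(e')$. Adjacent vertices have different colours, so $|A|=|B|=2$.

\medskip\noindent\emph{Case 1: $A\ne B$.}
The two edges have at most one type in common. If they have one, we may assume by symmetry that the end of $e$ of that type is a smaller integer than the end of $e'$ of that type. Choose $\tau\in\mathcal T$ with $A\preceq_\tau B$. In $\sigma_\tau$, each end of $e$ precedes each end of $e'$: the first coordinate ensures this when their types differ, and the second when their types agree.

\medskip\noindent\emph{Case 2: $A=B$.}
Let $F_i$ be the forest containing $e$, and write $e=uv$ with $p_i(u)=p_i(v)=u$. Write $e'=xy$, where $x$ has the same type as $u$. Then $c(x)=c(u)$, and $p_i(x)=x$ because $i\in P(u)=P(x)$. So in $\sigma_i^\pm$ both ends of $e$ have key $(c(u),\pm u)$, while $x$ has key $(c(u),\pm x)$. Thus $x$ comes before $e$ in one of these two permutations and after $e$ in the other.

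The vertex $p_i(y)$ is within distance two of $x$. If $p_i(y)=x$, then $y$ has the same key as $x$, and both permutations separate $e$ from $e'$. Otherwise $c(p_i(y))\ne c(x)=c(u)$, so $y$ comes before $e$ in both permutations or after $e$ in both. One of the two puts $x$ on the same side of $e$ as $y$, and it separates $e$ from $e'$.
\end{proof}

\begin{theorem}\label{thm:upper}
For all $d\ge1$ we have $f(d)\le 18d+16\log(d^2+1)\le50d$. In particular, $f(d)\le2^{9\ilog d}d$.
\end{theorem}

\begin{proof}
Let $G$ have maximum degree at most $d$. We use the well-known fact that its edges can be partitioned into $d$ star forests. Indeed, take an inclusion-minimal set of edges covering all non-isolated vertices. Each edge of this set has an end that lies on no other edge of the set, so the set forms a star forest. Deleting it lowers every positive degree, so after $d$ such steps no edge remains.

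Now apply Lemma~\ref{lem:stars} with $m=d$ and $s=2^d$. This gives the first inequality, and the second follows from $d^2+1\le4^d$. For $d\ge2$ we have $50d\le 2^9d\le2^{9\ilog d}d$. Finally $f(1)=1$, since the edges of a matching can be listed one after another.
\end{proof}

This completes the proof of the main theorem. The leading constant improves if we start from a better decomposition, in which each vertex is rarely a centre. Guiduli \cite{Guiduli} (see also \cite[Section~1]{AHHT}) proved the following. \emph{If a digraph without loops or parallel arcs has all indegrees and outdegrees at most $r$, then its arcs can be partitioned into at most $r+20\log r+84$ star forests in which every arc is directed away from the centre of its star.}

\begin{theorem}\label{thm:sharp}
As $d\to\infty$, we have $f(d)\le d+O(\log^2d)$.
\end{theorem}

\begin{proof}
Let $r=\ceil{d/2}$. A graph of maximum degree at most $d$ is a subgraph of a $2r$-regular graph, and passing to a subgraph cannot increase $\pi$. So assume that $G$ is $2r$-regular. Orient each component along an Euler tour, and use Guiduli's theorem to obtain $m=r+O(\log r)$ star forests.

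The $r$ arcs entering a vertex lie in different forests, and these are exactly the forests in which it is not a centre. Hence every pattern has $m-r$ elements, and at most $m^{m-r}$ patterns occur. By Lemma~\ref{lem:stars},
\[
\pi(G)\le 2m+16(m-r)\log m+16\log(4r^2+1)=d+O(\log^2d). \qedhere
\]
\end{proof}

\section{Lower bound}

Here $d$ is fixed, and \emph{almost all} means a proportion of the labelled $d$-regular graphs on $n$ vertices that tends to $1$ as $n\to\infty$ with $dn$ even. Theorem~\ref{thm:lower}, and the idea of counting short edges, are from \cite{ABCMR}. We only replace the overlapping blocks, Vizing's theorem and the chromatic number estimate used there by one application of the pigeonhole principle. The input is the same standard property of random regular graphs.

\begin{theorem}[see {\cite[Theorem~4.16]{HLW}}]\label{thm:sparse}
Given $d\ge3$ and $\delta>0$, there is an $\epsilon>0$ such that, in almost all $d$-regular graphs on $n$ vertices, every set $S$ of at most $\epsilon n$ vertices spans at most $(1+\delta)|S|$ edges.
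\end{theorem}

\begin{theorem}\label{thm:lower}
For each $d\ge1$, almost all $d$-regular graphs $G$ satisfy $\pi(G)\ge\ceil{d/2}$.
\end{theorem}

\begin{proof}
For $d\le2$ it suffices that $G$ has two disjoint edges. Let $d\ge3$, let $G$ have the property in Theorem~\ref{thm:sparse} with $\delta=1/d$, and let $n$ be large. Consider any $k\le(d-1)/2$ permutations of $V(G)$. Cut each into $q=\ceil{2/\epsilon}$ intervals of at most $\epsilon n$ vertices. The \emph{address} of a vertex is the element of $[q]^k$ that lists the intervals containing it.

Call an edge \emph{short} if it lies inside an interval of some permutation, and \emph{long} otherwise. There are at most $k(1+1/d)n\le dn/2-n/(2d)$ short edges, so at least $n/(2d)$ edges are long. There are at most $q^{2k}\le q^d$ pairs of addresses, so for large $n$ some $2d$ long edges join the same pair. An edge meets at most $2d-2$ others, so two of these edges are disjoint. In every permutation, these two edges both run between the same two distinct intervals, and therefore they are not separated. Hence $\pi(G)>(d-1)/2$.
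\end{proof}

\begin{remark}
Theorems~\ref{thm:sharp} and~\ref{thm:lower} place $f(d)/d$ between $1/2$ and $1+o(1)$. No choice of star forests in Lemma~\ref{lem:stars} can close this gap. A star forest has fewer edges than vertices, so a $d$-regular graph needs more than $d/2$ forests, and the lemma spends two permutations on each.
\end{remark}

\begin{small}
\begin{thebibliography}{99}

\bibitem{ABCMR}
N.~Alon, M.~Basavaraju, L.~S. Chandran, R.~Mathew and D.~Rajendraprasad.
Separation dimension of bounded degree graphs.
\emph{SIAM J. Discrete Math.} 29 (2015), 59--64. arXiv:1407.5075.

\bibitem{AHHT}
O.~Amini, F.~Havet, F.~Huc and S.~Thomass\'e.
WDM and directed star arboricity. arXiv:0705.0315.

\bibitem{BCGMR}
M.~Basavaraju, L.~S. Chandran, M.~C. Golumbic, R.~Mathew and D.~Rajendraprasad.
Boxicity and separation dimension.
In \emph{Graph-Theoretic Concepts in Computer Science}, LNCS 8747, Springer, 2014, 81--92.

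\bibitem{BCMR}
M.~Basavaraju, L.~S. Chandran, R.~Mathew and D.~Rajendraprasad.
Separation dimension of sparse graphs. arXiv:1404.4484.

\bibitem{CMS}
L.~S. Chandran, R.~Mathew and N.~Sivadasan.
Boxicity of line graphs.
\emph{Discrete Math.} 311 (2011), 2359--2367.

\bibitem{Dushnik}
B.~Dushnik.
Concerning a certain set of arrangements.
\emph{Proc. Amer. Math. Soc.} 1 (1950), 788--796.

\bibitem{GMNS}
C.~Groenland, R.~Montgomery, R.~Nenadov and L.~Sauermann.
Poset dimension and maximum comparability degree. arXiv:2609.17344.

\bibitem{Guiduli}
B.~Guiduli.
On incidence coloring and star arboricity of graphs.
\emph{Discrete Math.} 163 (1997), 275--278.

\bibitem{HLW}
S.~Hoory, N.~Linial and A.~Wigderson.
Expander graphs and their applications.
\emph{Bull. Amer. Math. Soc.} 43 (2006), 439--561.

\bibitem{SW}
A.~Scott and D.~R. Wood.
Separation dimension and degree.
\emph{Math. Proc. Cambridge Philos. Soc.}, doi:10.1017/S0305004119000525. arXiv:1811.08994.

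\bibitem{Spencer}
J.~Spencer.
Minimal scrambling sets of simple orders.
\emph{Acta Math. Acad. Sci. Hungar.} 22 (1971/72), 349--353.

\end{thebibliography}
\end{small}

\end{document}
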